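\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stochastic acceleration of solitons]{A short proof of the stochastic acceleration of solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abou Salem and Sulem on solitons of the nonlinear Schr\"odinger equation in a random potential of strength $\lambda$ and length scale $h^{-1}$: the soliton obeys Newton's equations, with quadratically small errors, for times of order $|\log h|/\lambda h$. Its velocity and frequency are read off from the momentum and the charge. Its position and phase solve an explicit ordinary differential equation with a feedback term. This removes the need for a skew-orthogonal decomposition, and one Gronwall estimate closes the argument. Their theorem on the diffusion of the velocity in two and higher dimensions follows in full. We also obtain spatial diffusion in three and higher dimensions, under a more restrictive relation between $\lambda$ and $h$ than they state.
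\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview of earlier work and outline of the argument}

A stable soliton that travels through a slowly varying potential moves for a long time as a classical particle would. Abou Salem and Sulem \cite{AS} proved this for the nonlinear Schr\"odinger (NLS) equation with a random potential, on a time interval that is long enough for the randomness to be felt. They combined this main theorem with the limit theorems of Kesten and Papanicolaou \cite{KP} and of Komorowski and Ryzhik \cite{KR1,KR2} for classical particles, and concluded that the velocity of the soliton diffuses on a sphere.

Two methods are in use for such problems. The modulation method of Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS} is followed in \cite{A,AS,HZ}. It selects the $2N+2$ parameters of the soliton by the implicit function theorem in a neighbourhood of the soliton manifold, and finds their equations by inverting the symplectic form on that manifold. In \cite{A,AS} the resulting bounds are then iterated over successive time intervals. The method of Bronski and Jerrard \cite{BJ} and Keraani \cite{Ke}, recently used by Ardila and Carles \cite{AC}, works with conservation laws and localized moments. The results of those papers concern times of order $h^{-1}$ and contain no equation for the phase.

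Our argument has three steps.
\begin{enumerate}
\item We define the velocity as momentum divided by charge. The energy in the moving frame is then a function of the total energy, momentum and charge. Its time derivative is small, and is given by an exact formula valid for any choice of position and phase.
\item We let position and phase follow the classical equations, corrected by a feedback term $(p,q)$. This term measures how far the solution has slipped in the moving frame. The parameters are thus defined for all time, before anything has been estimated.
\item We show that $\partial_t(p,q)=-(p,q)$ up to quadratic terms. Hence $(p,q)$ is quadratically small. Since $(p,q)$ is both the error in the classical equations and the drift along the symmetry directions, this one fact gives the effective equations and the coercivity of the energy.
\end{enumerate}

Most ingredients have precedents. The Lyapunov functional and its coercivity are due to Weinstein \cite{W1,W2}. The computation of its derivative from balance laws, and the test functions in step (3), are those of \cite{FGJS,A}. The energy is split into internal and kinetic parts in \cite{BJ,BGM}, and the frequency is eliminated through the charge in \cite{HZ}. Kr\"uger and Stannat \cite{KS} track the position of a front in a dissipative stochastic equation by a relaxation equation. What we add is that a feedback of this type, with the right test functions, yields quadratic errors in the Hamiltonian problem and replaces the modulation theory.

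\subsection{The problem and the results}

Let $(\Omega,\mathcal F,\PP)$ be a probability space. We study
\begin{equation}\label{nls}
i\partial_t\psi=-\Delta\psi+W\psi-f(\psi),\qquad W(x,t)=\lambda V(hx,t;\omega),
\end{equation}
for $x\in\R^N$ and $h,\lambda\in(0,1]$. The potential is subject to the following condition.

\begin{itemize}
\item[(B1)] $V$ is real and measurable. Almost surely it belongs to the space $W^{1,\infty}(\R;C^2(\R^N)\cap W^{2,\infty}(\R^N))$ and satisfies $|V|,|\nabla V|,|\nabla^2V|\le K$, where $K$ is not random.
\end{itemize}

The uniformity in $\omega$ is left implicit in the hypotheses of \cite{AS}, but is used throughout their proof. In this subsection the nonlinearity is a power,
\begin{equation}\label{power}
f(\psi)=|\psi|^s\psi,\qquad 0<s<4/N.
\end{equation}
For $\mu>0$ let $\eta_\mu$ be the positive radial $H^1$ solution of
\begin{equation}\label{gs}
-\Delta\eta_\mu+\mu\eta_\mu-f(\eta_\mu)=0 .
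\end{equation}
The soliton with parameters $\sigma=(a,v,\gamma,\mu)$ is $\eta_\sigma=T_{av\gamma}\eta_\mu$, where
\[
(T_{av\gamma}u)(x)=e^{i(\frac12v\cdot(x-a)+\gamma)}u(x-a).
\]
We assume that, for some $\sigma_0=(a_0,v_0,\gamma_0,\mu_0)$ and some constant $C_0$,
\begin{equation}\label{ic}
\|\psi(0)-\eta_{\sigma_0}\|_{H^1}\le C_0h .
\end{equation}
Our theorems are numbered as in the arXiv version of \cite{AS}.

\begin{theorem}\label{t1}
Assume \eqref{power}, \eqref{ic} and {\rm(B1)}. There are $h_0,C,\overline C>0$ with the following property. For $h<h_0$ and $\lambda\in(0,1]$ there is a random $C^1$ curve $\sigma(t)$, $t\ge0$, with $|\sigma(0)-\sigma_0|\le Ch$, such that almost surely, for every $\epsilon\in(0,1)$ and $0\le t\le\overline C\epsilon|\log h|/\lambda h$,
\begin{equation}\label{close}
\|\psi(t)-\eta_{\sigma(t)}\|_{H^1}\le Ch^{1-\epsilon/2}
\end{equation}
and
\begin{align*}
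\partial_ta&=v+O(h^{2-\epsilon}),&
\partial_tv&=-2\nabla W(a,t)+O(h^{2-\epsilon}),\\
\partial_t\gamma&=\mu+\tfrac14|v|^2-W(a,t)+O(h^{2-\epsilon}),&
\partial_t\mu&=0 .
\end{align*}
All constants depend only on $N,f,\mu_0,K,C_0$ and an upper bound for $|v_0|$. In particular, \eqref{close} also holds in expectation.
\end{theorem}

The restriction $\lambda>h^{1-\epsilon}$ made in \cite{AS} is not needed. For the diffusion limits we require more of the potential.

\begin{itemize}
\item[(B2)] $V$ is independent of time, strictly stationary and of mean zero. The quantity
\[
\varphi(\rho)=\sup|\PP(B)-\PP(B|A)|
\]
decays faster than every power of $\rho$. Here the supremum is over $r>0$, events $A$ determined by $V$ on $\{|x|<r\}$, and events $B$ determined by $V$ on $\{|x|\ge r+\rho\}$. The function $R(x)=4\EE[V(x)V(0)]$ is smooth, and $\widehat R$ does not vanish identically on any hyperplane through the origin.
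\end{itemize}

Introduce the macroscopic variables $\bar a(\tau)=ha(\tau/h)$ and $\bar v(\tau)=v(\tau/h)$. Let $\underline v$ be the diffusion on the sphere $\{|k|=|v_0|\}$ that starts at $v_0$ and has the generator
\[
\mathcal G=\sum_{i,j}\partial_{k_i}D_{ij}(k)\partial_{k_j},\qquad
D_{ij}(k)=-\frac1{2|k|}\int_{\R}(\partial_i\partial_jR)\Big(\frac{rk}{|k|}\Big)\,dr .
\]

\begin{theorem}\label{t2}
Let $N\ge2$ and $v_0\ne0$, and assume \eqref{power}, \eqref{ic}, {\rm(B1)} and {\rm(B2)}. Let $h,\lambda\to0$ with $\lambda^{3/2}|\log h|\to\infty$. Then, for every $T>0$, the process $(\lambda^2\bar a(t/\lambda^2),\bar v(t/\lambda^2))$ converges in law in $C([0,T];\R^{2N})$ to $(\int_0^t\underline v,\ \underline v(t))$.
\end{theorem}

This contains the statement of \cite{AS}, where $\lambda^{3/2+\tilde\alpha}|\log h|\to\infty$ is assumed for some $\tilde\alpha>0$.

We turn to longer times. Let $M>1$ and $\mathcal A=\{(x,k):1/M<|k|<M\}$. Let $\phi_0$ be compactly supported in $\mathcal A$, of class $C^2$ in $x$ and $C^4$ in $k$. For each $(x,k)\in\mathcal A$ take a solution satisfying \eqref{ic} with $ha_0=x$ and $v_0=k$, keeping $\mu_0$ and $C_0$ fixed, and set
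\begin{equation}\label{phi}
\phi^\lambda(x,\tau,k)=\phi_0\big(\lambda^{2+\beta}\bar a(\tau),\bar v(\tau)\big).
\end{equation}
Let $\Phi(x,t,k)$ solve $\partial_t\Phi=\sum d_{ij}(|k|)\partial_{x_i}\partial_{x_j}\Phi$, with initial value the average of $\phi_0(x,\cdot)$ over the sphere of radius $|k|$. Here $d_{ij}(|k|)$ is the average of $k_i\chi_j$ over that sphere, and $\chi_j$ is the mean-zero solution of $\mathcal G\chi_j=-k_j$.

\begin{theorem}\label{t3}
Let $N\ge3$, and assume \eqref{power}, {\rm(B1)} and {\rm(B2)}. Let $h,\lambda\to0$ with $\lambda^{3/2+\tilde\alpha}|\log h|\to\infty$ for some $\tilde\alpha>0$. Then there is $\tilde\beta\in(0,\tilde\alpha/2)$ such that, for $0<\beta<\tilde\beta$, $0<t_0<T$ and every compact set $\mathcal K\subset\mathcal A$,
\begin{equation}\label{spatial}
\sup_{t\in[t_0,T],\ (x,k)\in\mathcal K}
\big|\EE\,\phi^\lambda(x/\lambda^{2+\beta},t/\lambda^{2+2\beta},k)-\Phi(x,t,k)\big|\longrightarrow0 .
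\end{equation}
\end{theorem}

Theorem \ref{t3} is weaker than the corresponding assertion of \cite{AS}, which has $\lambda^{1+\tilde\alpha}$ in place of $\lambda^{3/2+\tilde\alpha}$. We do not prove that assertion. Remark \ref{gap} explains why the argument given for it appears to need the exponent $3/2$ as well.

The paper is arranged as follows. Section \ref{s2} states the results for general nonlinearities, and Section \ref{s3} collects standard facts about the equation. Section \ref{s4} contains the proof of the main theorem. The diffusion limits are deduced in Section \ref{s5}. Appendix \ref{app} checks the standard facts for the powers \eqref{power}.

\subsection{Notation}
\begin{itemize}
\item $H^1=H^1(\R^N;\mathbb C)$ is regarded as a real Hilbert space. We write $\la u,z\ra=\Re\int u\bar z$, also for the pairing of $H^{-1}$ with $H^1$, and $\|\cdot\|$ for the $L^2$ norm.
\item A prime on a functional or on $f$ is a Fr\'echet derivative. A dot is a derivative in $t$.
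\item $C$, and the constants in $O(\cdot)$, depend only on the quantities listed in Theorem \ref{t1}. They may change from line to line.
\end{itemize}

\section{General nonlinearities}\label{s2}

\subsection{The assumptions}
These are the hypotheses of \cite{AS}.

\begin{itemize}
\item[(A1)] \emph{Nonlinearity.} $f=F'$, where $F$ is a finite sum of functionals $F_j\in C^3(H^1;\R)$ with $\Im(F_j'(u)\bar u)=0$. On bounded subsets of $H^1$, the derivatives $F''$ and $F'''$ are bounded, and $F_j'$ is Lipschitz from $L^{r_j}$ to $L^{r_j'}$ for some $r_j\in[2,\frac{2N}{N-2})$ (with $r_j<\infty$ if $N=2$, and $r_j\le\infty$ if $N=1$). On each ball of $L^2$, $F(u)\le\frac{1-\theta}2\|u\|_{H^1}^2+C$ for some $\theta\in(0,1)$.
\item[(A2)] \emph{Symmetries.} $F$ is invariant under the maps $T_{av\gamma}$, rotations and complex conjugation.
\item[(A3)] \emph{Solitons.} For $\mu$ in an open interval $I\ni\mu_0$, equation \eqref{gs} has a positive radial solution $\eta_\mu\in C^2$, and $\mu\mapsto\eta_\mu$ is a $C^1$ curve in $H^1$. The functions $|x|^3\eta_\mu$, $|x|^2\nabla\eta_\mu$ and $|x|^2\partial_\mu\eta_\mu$ are in $L^2$.
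\item[(A4)] \emph{Stability.} $\partial_\mu\|\eta_\mu\|^2>0$ on $I$.
\item[(A5)] \emph{Kernel.} The kernel of $-\Delta+\mu-f'(\eta_\mu)$ is spanned by $i\eta_\mu$ and $\partial_1\eta_\mu,\dots,\partial_N\eta_\mu$.
\end{itemize}

\subsection{The main theorems for general nonlinearities}

\begin{theorem}\label{t4}
Theorem \ref{t1} holds with \eqref{power} replaced by {\rm(A1)--(A5)}.
\end{theorem}

\begin{theorem}\label{t5}
Theorem \ref{t2} holds with \eqref{power} replaced by {\rm(A1)--(A5)}.
\end{theorem}

\begin{theorem}\label{t6}
Theorem \ref{t3} holds with \eqref{power} replaced by {\rm(A1)--(A5)}.
\end{theorem}

For $s<1$ the power \eqref{power} violates (A1), so Theorem \ref{t1} is not a special case of Theorem \ref{t4}. We prove both at once, using only the facts in the next section. These hold in either setting.

\section{Preliminaries}\label{s3}

Only the soliton with frequency $\mu_0$ enters the estimates. We write
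\[
\eta=\eta_{\mu_0},\qquad \zeta=\partial_\mu\eta_\mu|_{\mu=\mu_0},\qquad m=\tfrac12\|\eta\|^2,\qquad m'=\la\eta,\zeta\ra>0 .
\]

\subsection{Balance laws}
The charge, current, momentum and energy of $u\in H^1$ are
\begin{gather*}
Q(u)=\tfrac12\|u\|^2,\qquad J(u)=\Im(\bar u\nabla u),\qquad P(u)=\int J(u),\\
E(u)=\tfrac12\|\nabla u\|^2+\mu_0Q(u)-F(u).
\end{gather*}
For $c\in\R^N$ we have
\begin{equation}\label{boost}
J(e^{ic\cdot x}u)=J(u)+c|u|^2,\qquad E(e^{ic\cdot x}u)=E(u)+c\cdot P(u)+|c|^2Q(u).
\end{equation}

We take the Cauchy theory from \cite[Section 3]{A}. If $W$ is real and $W,\nabla W,\partial_tW$ are bounded, then \eqref{nls} has a unique global solution $\psi\in C(\R;H^1)\cap C^1(\R;H^{-1})$ for each datum in $H^1$. The charge is conserved, and $E(\psi)+\frac12\int W|\psi|^2$ changes at the rate $\frac12\int\partial_tW|\psi|^2$. The solution is constructed by Picard iteration, so in our setting it is measurable in $\omega$.

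It follows that
\begin{equation}\label{balance}
\partial_tE(\psi)=-\int\nabla W\cdot J(\psi),\qquad \partial_tP(\psi)=-\int\nabla W\,|\psi|^2 .
\end{equation}
Indeed, pairing \eqref{nls} with $iW\psi\in H^1$ gives $\la\partial_t\psi,W\psi\ra=\int\nabla W\cdot J(\psi)$, and this yields the first identity. For the second, apply the first to $e^{i(c\cdot x-|c|^2t)}\psi(x-2ct,t)$, which solves \eqref{nls} with the potential $W(x-2ct,t)$, and use \eqref{boost}.

\subsection{Zero modes}
By \eqref{gs}, $E'(\eta)=0$. Let $L=E''(\eta)$. Differentiate the identities
\[
E'(e^{i\theta x_j}\eta)=e^{i\theta x_j}(-2i\theta\partial_j\eta+\theta^2\eta),\qquad E'(\eta_\mu)=(\mu_0-\mu)\eta_\mu
\]
at $\theta=0$ and $\mu=\mu_0$. This gives
\begin{equation}\label{modes}
L(ix_j\eta)=-2i\partial_j\eta,\qquad L\zeta=-\eta .
\end{equation}
Our test functions are $Z\in\{ix_1\eta,\dots,ix_N\eta,\zeta\}$. By (A3), each satisfies $Z\in H^1$ and $|x|^2Z\in L^2$. Taylor's formula and (A1) give
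\begin{equation}\label{taylor}
\la E'(\eta+w),Z\ra=\la w,LZ\ra+O(\|w\|_{H^1}^2)\qquad\text{for }\|w\|_{H^1}\le1 .
\end{equation}

\subsection{Coercivity}
Define the seminorm
\[
\ell(w)=|\la w,\eta\ra|+|\la w,i\nabla\eta\ra|+|\la w,x\eta\ra|+|\la w,i\zeta\ra| .
\]
We use Weinstein's inequality \cite{W1}, in the general form of \cite[Appendix D]{FGJS}: there is $\rho>0$ such that
\begin{equation}\label{weinstein}
\la Lw,w\ra\ge\rho\|w\|_{H^1}^2\qquad\text{whenever }\ell(w)=0 .
\end{equation}
This is a statement about the free equation. It is also the starting point of \cite{AS}, and it is the only place where (A5) is needed.

\begin{lemma}\label{coercive}
There is $\delta\in(0,1]$ such that, for $\|w\|_{H^1}\le\delta$,
\[
C^{-1}\|w\|_{H^1}^2-C\ell(w)^2\le E(\eta+w)-E(\eta)\le C\|w\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
The kernel of $\ell$ has finite codimension. Hence $w=w_1+w_2$ with $\ell(w_1)=0$ and $\|w_2\|_{H^1}\le C\ell(w)$. By \eqref{weinstein} and Young's inequality, $\la Lw,w\ra\ge\frac\rho4\|w\|_{H^1}^2-C\ell(w)^2$. Since $E$ is of class $C^2$, we also have $E(\eta+w)-E(\eta)=\frac12\la Lw,w\ra+o(\|w\|_{H^1}^2)$.
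\end{proof}

\section{Long-time dynamics of the soliton}\label{s4}

In this section we fix a realization of the potential that satisfies the bounds in (B1), and we take $h$ small. Theorems \ref{t1} and \ref{t4} will follow from the next statement.

\begin{proposition}\label{main}
There are $\kappa,C,h_0>0$ such that, for $h<h_0$, the curve $\sigma$ defined in \eqref{vmu}--\eqref{pq} below has the following property. As long as $b(t):=he^{\kappa\lambda ht}\le h^{1/2}$, we have $\|\psi(t)-\eta_{\sigma(t)}\|_{H^1}\le Cb(t)$ and
\[
|\dot a-v|+|\dot v+2\nabla W(a,t)|+\big|\dot\gamma-\mu-\tfrac14|v|^2+W(a,t)\big|\le Cb(t)^2 .
\]
\end{proposition}

\subsection{Equations of motion for the parameters}
Write $Q=Q(\psi)$, which is constant in time, and set
\begin{equation}\label{vmu}
v(t)=\frac{P(\psi(t))}{Q},\qquad \mu=\mu_0+\frac{Q-m}{m'} .
\end{equation}
With the notation $u=T_{av\gamma}^{-1}\psi$, we define $a(t)$ and $\gamma(t)$ by $a(0)=a_0$, $\gamma(0)=\gamma_0$ and
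\begin{equation}\label{ode}
\dot a=v+p,\qquad \dot\gamma=\mu+\tfrac14|v|^2-W(a,t)+\tfrac12v\cdot p+q,
\end{equation}
where the feedback terms are
\begin{equation}\label{pq}
p=\frac1m\la u(t)-u(0),x\eta\ra\in\R^N,\qquad q=\frac1{m'}\la u(t)-u(0),i\zeta\ra\in\R .
\end{equation}
For $Y\in H^1$, the function $\la u,Y\ra=\la\psi(t),T_{av(t)\gamma}Y\ra$ is continuous in $t$ and globally Lipschitz in $(a,\gamma)$, uniformly on bounded time intervals. Therefore \eqref{ode} has a unique global $C^1$ solution, and this solution is measurable in $\omega$. The velocity is $C^1$ by \eqref{balance}.

Define the fluctuation and its size by
\[
w=u-\eta\in C(\R_+;H^1),\qquad y(t)=h+\sup_{0\le t'\le t}\|w(t')\|_{H^1}.
\]
Since $Q(\eta_{\sigma_0})=m$ and $P(\eta_{\sigma_0})=mv_0$, condition \eqref{ic} gives $Q=m+O(h)$ and $v(0)=v_0+O(h)$. In addition, $\|T_{av\gamma}^{\pm1}z\|_{H^1}\le(1+|v|)\|z\|_{H^1}$. Thus $u(0)$ differs from $e^{\frac i2(v_0-v(0))\cdot x}\eta$ by $O(h)$ in $H^1$, and we obtain
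\begin{equation}\label{initial}
|\mu-\mu_0|+|v(0)-v_0|+\|w(0)\|_{H^1}\le Ch .
\end{equation}

By \eqref{boost} and \eqref{vmu}, we have $Q(u)=m+m'(\mu-\mu_0)$ and $P(u)=0$. When $u=\eta+w$ is inserted, these two identities become
\begin{equation}\label{constraints}
\la w,\eta\ra=m'(\mu-\mu_0)-Q(w),\qquad 2\la w,i\nabla\eta\ra=P(w).
\end{equation}

The variation of the force across the soliton is
\begin{equation}\label{G}
G(x)=\nabla W(a+x,t)-\nabla W(a,t),\qquad |G(x)|\le K\lambda h\min(h|x|,2).
\end{equation}
From \eqref{balance} and $|u|^2\le2\eta^2+2|w|^2$ we get Newton's law,
\begin{equation}\label{newton}
|\dot v+2\nabla W(a,t)|=\frac1Q\Big|\int G|u|^2\Big|\le C\lambda h(h+\|w\|^2)\le Cy^2 .
\end{equation}

\begin{lemma}\label{relax}
If $y(t)\le1$, then $|p(t)|+|q(t)|\le Cy(t)^2$.
\end{lemma}

\begin{proof}
Substituting $\psi=T_{av\gamma}u$ into \eqref{nls} and using \eqref{ode}, we find
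\begin{equation}\label{frame}
i\partial_tu=E'(u)+ip\cdot\nabla u+(q+\mu-\mu_0)u+Uu,
\end{equation}
where $U(x)=W(a+x,t)-W(a,t)+\frac12\dot v\cdot x$. This equation may be paired with each test function $Z$, because $T_{av\gamma}Z$ is continuous in time with values in $H^1$ and is $C^1$ with values in $L^2$.

By Taylor's formula and \eqref{newton}, $|U(x)|\le Cy^2(1+|x|^2)$. Hence $|\la Uu,Z\ra|\le\|u\|\,\|UZ\|\le Cy^2$. By \eqref{pq} and \eqref{initial}, $|p|+|q|+|\mu-\mu_0|\le Cy$. We may therefore replace $u$ by $\eta$ in the two middle terms of \eqref{frame}, at the cost of an error $O(y^2)$. Together with \eqref{taylor}, this gives
\[
\la i\partial_tu,Z\ra=\la w,LZ\ra+\la ip\cdot\nabla\eta+(q+\mu-\mu_0)\eta,Z\ra+O(y^2).
\]
Take $Z=ix_j\eta$, and then $Z=\zeta$. Since $\int x_j\eta\,\partial_k\eta=-m\delta_{jk}$, the identities \eqref{modes} give
\begin{align*}
m\dot p&=-2\la w,i\nabla\eta\ra-mp+O(y^2),\\
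-m'\dot q&=-\la w,\eta\ra+m'(\mu-\mu_0)+m'q+O(y^2).
\end{align*}
By \eqref{constraints}, these equations say that
\[
\dot p=-p+O(y^2),\qquad \dot q=-q+O(y^2).
\]
Both $p$ and $q$ vanish at time zero, and $y$ is nondecreasing. So $|p(t)|+|q(t)|\le C\int_0^te^{t'-t}y(t')^2\,dt'\le Cy(t)^2$.
\end{proof}

\subsection{Control of the energy in the moving frame}

\begin{lemma}\label{energy}
For all $t\ge0$ we have $|\partial_tE(u)|\le C\lambda h\,y^2$.
\end{lemma}

\begin{proof}
By \eqref{boost} and \eqref{vmu}, $E(u)=E(\psi)-|P(\psi)|^2/4Q$. Using \eqref{balance}, then \eqref{boost}, and finally $\int J(u)=0$, we obtain
\[
\partial_tE(u)=-\int\nabla W\cdot\big(J(\psi)-\tfrac12v|\psi|^2\big)=-\int\nabla W(a+x,t)\cdot J(u)=-\int G\cdot J(u).
\]
As $\eta$ is real, $J(u)=\Im(\eta\nabla w+\bar w\nabla\eta+\bar w\nabla w)$. We use $|G|\le K\lambda h^2|x|$ in the first two terms and $|G|\le2K\lambda h$ in the third. The result is $|\partial_tE(u)|\le C\lambda h(h\|w\|_{H^1}+\|w\|_{H^1}^2)$.
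\end{proof}

\subsection{Proof of Proposition \ref{main}}
Suppose that $y(t)\le\delta$. By \eqref{pq},
\[
\la w,x\eta\ra=\la w(0),x\eta\ra+mp,\qquad \la w,i\zeta\ra=\la w(0),i\zeta\ra+m'q .
\]
Together with \eqref{initial}, \eqref{constraints} and Lemma \ref{relax}, this shows that $\ell(w)\le C(h+y^2)$. Lemmas \ref{coercive} and \ref{energy}, applied at all times up to $t$, then give
\[
y(t)^2\le C_1\Big(h^2+y(t)^4+\lambda h\int_0^ty^2\Big).
\]
Choose $\delta_1\le\delta$ with $C_1\delta_1^2\le\frac12$. While $y\le\delta_1$, the term $y^4$ can be absorbed on the left, and Gronwall's inequality gives $y(t)\le\sqrt{2C_1}\,he^{C_1\lambda ht}$. With $\kappa=C_1+1$ this implies
\begin{equation}\label{gronwall}
(1+\lambda ht)\,y(t)\le\sqrt{2C_1}\,b(t).
\end{equation}
For small $h$ we have $y(0)<\delta_1$ and $\sqrt{2C_1h}<\delta_1$. By continuity, $y$ cannot reach $\delta_1$ while $b(t)\le h^{1/2}$. So \eqref{gronwall} holds on this whole interval.

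By \eqref{balance}, $|\dot v|\le2K\lambda h$, and hence $1+|v|\le C(1+\lambda ht)$. Since $\psi-\eta_\sigma=T_{av\gamma}(w+\eta-\eta_\mu)$ and $\|\eta-\eta_\mu\|_{H^1}\le Ch$, we conclude that
\[
\|\psi-\eta_\sigma\|_{H^1}\le C(1+|v|)y\le Cb .
\]
By \eqref{ode}, \eqref{newton} and Lemma \ref{relax}, the three remainders in the proposition are at most $C(1+|v|)y^2\le Cb^2$. \qed

\subsection{Proof of Theorems \ref{t1} and \ref{t4}}
Take $\overline C=1/2\kappa$. If $t\le\overline C\epsilon|\log h|/\lambda h$, then $b(t)\le h^{1-\epsilon/2}\le h^{1/2}$, and Proposition \ref{main} applies. Its constants do not depend on $\omega$. The frequency $\mu$ is constant by definition, and $|\sigma(0)-\sigma_0|\le Ch$ by \eqref{initial}. \qed

\section{Limit theorems for weak coupling}\label{s5}

\subsection{Proof of Theorems \ref{t2}, \ref{t3}, \ref{t5} and \ref{t6}}
Assume (B2), and let $(\tilde a,\tilde v)$ be the classical trajectory
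\[
\partial_\tau\tilde a=\tilde v,\qquad \partial_\tau\tilde v=-2\lambda\nabla V(\tilde a),\qquad \tilde a(0)=ha_0,\quad \tilde v(0)=v_0 .
\]
As in \cite{AS}, we rely on two published theorems about this ordinary differential equation. Both concern the limit $\lambda\to0$.

\begin{itemize}
\item[(i)] Let $N\ge2$, $\tilde a(0)=0$ and $v_0\neq0$. Then $(\lambda^2\tilde a(t/\lambda^2),\tilde v(t/\lambda^2))$ converges in law in $C([0,T];\R^{2N})$ to $(\int_0^t\underline v,\ \underline v(t))$. This is \cite{KP} for $N\ge3$ and \cite[Theorem 2.1]{KR1} for $N=2$.
\item[(ii)] Let $N\ge3$, and define $\tilde\phi^\lambda$ by \eqref{phi} with $(\tilde a,\tilde v)$ in place of $(\bar a,\bar v)$. Thus $\tilde\phi^\lambda$ solves the classical Liouville equation. There is $\beta_0>0$ such that \eqref{spatial} holds for $\tilde\phi^\lambda$ whenever $0<\beta<\beta_0$. This is \cite[Theorem 2.7]{KR2}.
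\end{itemize}

The following comparison transfers them to the soliton. It is a shorter form of the Gronwall argument in \cite[Lemma 5]{AS}.

\begin{lemma}\label{compare}
There is $c>0$ such that, for $h<h_0$ and almost surely,
\[
|\bar a-\tilde a|+|\bar v-\tilde v|\le Ch^{1/4}\lambda^{-1}\qquad\text{for }0\le\tau\le c\lambda^{-1/2}|\log h| .
\]
\end{lemma}

\begin{proof}
Let $c=\min\{\overline C/2,\,1/(4+8K)\}$. Theorem \ref{t1} or \ref{t4}, with $\epsilon=\frac12$, applies on the stated interval and gives
\[
\partial_\tau\bar a=\bar v+O(h^{3/2}),\qquad \partial_\tau\bar v=-2\lambda\nabla V(\bar a)+O(h^{1/2}).
\]
The Lipschitz function $d=\sqrt\lambda\,|\bar a-\tilde a|+|\bar v-\tilde v|$ therefore satisfies $d(0)\le Ch$ and $\partial_\tau d\le(1+2K)\sqrt\lambda\,d+Ch^{1/2}$. Hence
\[
d(\tau)\le Ch^{1/2}\lambda^{-1/2}e^{(1+2K)\sqrt\lambda\,\tau}\le Ch^{1/4}\lambda^{-1/2}.\qedhere
\]
\end{proof}

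\begin{proof}[Proof of Theorems \ref{t2} and \ref{t5}]
Since $\lambda^{3/2}|\log h|\to\infty$, the interval in Lemma \ref{compare} eventually contains $[0,T/\lambda^2]$, and $h^{1/4}\lambda^{-1}\to0$. So the rescaled paths of the soliton and of the particle differ by a quantity that tends to zero uniformly. By stationarity, the law of $(\tilde a-ha_0,\tilde v)$ is that of the trajectory starting at the origin. The claim now follows from (i).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t3} and \ref{t6}]
Let $\tilde\beta=\min(\beta_0,\tilde\alpha/4)$ and $0<\beta<\tilde\beta$. Then $\lambda^{3/2+2\beta}|\log h|\to\infty$, so the interval in Lemma \ref{compare} eventually contains $[0,T/\lambda^{2+2\beta}]$. The constants in that lemma are independent of $a_0$ and uniform for $|v_0|\le M$. As $\phi_0$ is Lipschitz, $|\phi^\lambda-\tilde\phi^\lambda|=O(h^{1/4}\lambda^{-1})$ almost surely, uniformly on this interval and on $\mathcal A$. The claim follows from (ii).
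\end{proof}

\subsection{A remark on the spatial diffusion limit}

\begin{remark}\label{gap}
In \cite{AS}, $\phi^\lambda$ is introduced as the solution of a Liouville equation with the coefficients $\partial_\tau\bar a$ and $\partial_\tau\bar v$. These also depend on the fluctuation, so they do not form a closed system. For this reason we defined $\phi^\lambda$ by transport along the paths of the soliton.

The proof of \cite[Lemma 7]{AS} treats $\phi^\lambda-\tilde\phi^\lambda$ as the response to a source of size $h^{1-\epsilon}\|\phi^\lambda\|_{W^{1,\infty}}$. It then proceeds as if this norm were bounded by a power of $\lambda^{-1}$. The preceding lemma there asserts only that the norm is finite. The bound that follows from $|\nabla^2V|\le K$ grows like $\exp(C\sqrt\lambda\,\tau)$, and at $\tau=T\lambda^{-2-2\beta}$ it leads to the condition of Theorem \ref{t3}. Under the weaker condition $\lambda^{1+\tilde\alpha}|\log h|\to\infty$, Theorem \ref{t1} still shows that the soliton survives up to that time. We do not know whether \eqref{spatial} holds in this larger range.
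\end{remark}

\appendix

\section{Power nonlinearities}\label{app}

We verify the facts of Section \ref{s3} for \eqref{power}. The functional $F(u)=\frac1{s+2}\int|u|^{s+2}$ is of class $C^2$ on $H^1$ and satisfies (A2). The Cauchy theory of \cite[Section 3]{A} covers all $0<s<4/N$.

The ground state is $\eta_\mu(x)=\mu^{1/s}\eta_1(\sqrt\mu\,x)$. It decays exponentially, together with its first two derivatives \cite{BL}. This gives (A3), with
\[
\zeta=\mu_0^{-1}\big(\tfrac1s\eta+\tfrac12x\cdot\nabla\eta\big).
\]
Condition (A4) holds because $\|\eta_\mu\|^2=\mu^{2/s-N/2}\|\eta_1\|^2$. Inequality \eqref{weinstein} is proved in \cite{W1} from (A5), and (A5) is known in every dimension \cite{Kw,CGNT}.

It remains to prove \eqref{taylor}. Let $n=f(\eta+w)-f(\eta)-f'(\eta)w$, so that $E'(\eta+w)=Lw-n$. We must show that $\int|n||Z|\le C\|w\|_{H^1}^2$ when $\|w\|_{H^1}\le1$.

The positive function $\eta$ solves $\Delta\eta=(\mu_0-\eta^s)\eta$, an equation with bounded coefficient. The interior gradient estimate and Harnack's inequality therefore give $|\nabla\eta|\le C\eta$. Hence $|Z|\le C(1+|x|)\eta$, and both $Z$ and $\eta^{s-1}Z$ are bounded.

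Where $|w|\le\eta/2$, Taylor's formula gives $|n|\le C\eta^{s-1}|w|^2$. This region contributes at most $C\|w\|^2$. Where $|w|>\eta/2$, we have $|n|\le C|w|^{s+1}$. If $s<1$, this is again at most $C\eta^{s-1}|w|^2$. If $s\ge1$, then $H^1\subset L^{s+1}$, and the contribution is at most $C\|w\|_{H^1}^{s+1}\le C\|w\|_{H^1}^2$. This proves \eqref{taylor}.

\end{document}
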